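\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Curves of genus at least two dominated by $X_0^*(N)$\\ with square-free level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcounter{ap}
\newtheorem{prop}[ap]{Proposition}
\newtheorem{lema}[ap]{Lemma}
\newtheorem{teo}[ap]{Theorem}
\newtheorem{cor}[ap]{Corollary}
\newtheorem{rem}[ap]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\New}{\operatorname{New}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
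\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $N$ be a square-free integer. We prove that the target of a morphism of degree $>1$ from the modular curve $X_0^*(N)$ has genus at most $2$, which is optimal. For $N$ odd, we prove that a target of genus $2$ occurs only for $N=645$. For $N$ even, we show that it can occur only when $N<1.3\cdot 10^6$.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective curve of genus at least two. To determine the involutions of $X$, and in particular to decide whether $X$ is hyperelliptic or bielliptic, is to determine the morphisms of degree two from $X$ to other curves. One may ask for the morphisms of arbitrary degree. Those onto elliptic curves can be read from the jacobian of $X$. Those onto curves of genus $\geq 2$ are finite in number, by the theorem of de Franchis and Severi, but they are harder to detect, since they need not come from automorphisms.

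We consider this question for $X_0^*(N)$, the quotient of $X_0(N)$ by the group of its Atkin-Lehner involutions, with $N$ square-free. The morphisms of degree two are known. Hasegawa and Hashimoto found the hyperelliptic curves in \cite{HH}, and Baker and Hasegawa found the automorphism groups for prime levels in \cite{BH}. In \cite{BG1}, Bars and Gonz\'alez proved that exactly $19$ of these curves are bielliptic and computed their automorphism groups (see \cite{BG2} for other levels). They also found an involution of $X_0^*(366)$ whose quotient has genus $2$, and pointed out the problem of bounding the genera of such quotients. In \cite{BG3}, they showed that the only other involution with a quotient of genus $\geq2$ occurs for $N=645$. The two quotients are
$$
\begin{array}{c|c|l}
N&\text{genus of }X_0^*(N)&\text{quotient curve}\\ \hline
366&4&y^2=x^6-6x^5+23x^4-42x^3+53x^2-24x+4\\
645&5&y^2=x^6+8x^4+20x^2+12x+4\\ \hline
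\end{array}
$$
$$\text{Table 1}$$

Less is known in higher degree. Maps onto elliptic curves are studied by Assaf, Hashimoto and Shnidman in \cite{AHS}. Finiteness theorems for modular curves of a fixed genus $\geq 2$ are proved in \cite{BGGP}. For a prime $p$, Derickx and Orli\'c show in \cite{DO} that $X_0^*(p)$ has no morphism of degree $>1$ onto a curve of genus $\geq 2$ when $p<3000$, or when the target has genus $2$, and they conjecture that these restrictions can be removed. At composite levels one must also deal with oldforms and with bad reduction at $2$.

Our main result extends the theorems of \cite{BG1} and \cite{BG3} from quotients by automorphisms to arbitrary morphisms.

\begin{teo}\label{main}
Let $N>1$ be a square-free integer, and let $\pi\colon X_0^*(N)\to Y$ be a morphism of degree $d\geq 2$ onto a smooth projective complex curve of genus at least $2$. Then $Y$ has genus $2$. Moreover:
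\begin{itemize}
\item[{\rm (i)}] If $N$ is odd, then $N=645$ and $\pi$ is the double cover in Table 1.
\item[{\rm (ii)}] If $N$ is even, then either $N=366$ and $\pi$ is the double cover in Table 1, or $3\leq d\leq 256$ and $N<1.3\cdot 10^6$.
\end{itemize}
\end{teo}

Thus the optimal bound for the genus holds at every square-free level, and the classification is complete at odd levels. We expect that the second alternative in (ii) never occurs, but we have not proved this (cf. Remark \ref{open}).

As a consequence, two or three cusp forms suffice to obtain a model of the curve.

\begin{cor}\label{gen}
Let $N$ be square-free, let $\omega_1,\dots,\omega_r$ be linearly independent regular differentials on $X_0^*(N)$, and put $x_i=\omega_i/\omega_1$. If $r\geq3$, then $x_2,\dots,x_r$ and $dx_2/\omega_1$ generate the function field of $X_0^*(N)$. The same holds for $r=2$ if $N\neq 645$ is odd, or if $N\geq 1.3\cdot10^6$.
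\end{cor}

The proof starts from an idea used for automorphisms in \cite{KM}, \cite{BH} and \cite{BG3}: a Hecke correspondence produces linearly equivalent divisors of small degree. In our case, the $d$ points of a fiber of $\pi$ give $d$ such divisors on $Y$. They coincide modulo $2$, by the Eichler-Shimura congruence, and they are governed by $d$ lifts of Frobenius. The study of the congruence relation modulo higher powers of the prime goes back to Ihara (cf. \cite{Ih}). We show that the differences between these lifts satisfy a differential equation with very few solutions. When the divisors lie in a pencil, a computation modulo $4$ then forces $d=2$. In the only remaining case, we bound $d$ by using the $j$-function, and we bound $N$ by counting supersingular points as in \cite{Ogg}. We need no machine computation beyond those behind Lemma \ref{aut}.

\section{Preliminary results}

Let $N>1$ be square-free. We denote by $n$ the number of primes dividing $N$, by $N_0$ the odd part of $N$, and by $B(N)$ the group of Atkin-Lehner involutions. We put $\eps=0$ if $N$ is odd and $\eps=1$ if $N$ is even. We write $X=X_0^*(N)$; this curve has a single cusp $\infty$. The set of normalized newforms in $S_2(\Gamma_0(M))$ fixed by $B(M)$ is $\New_M^*$, and $\psi$ is the Dedekind psi function.

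The jacobian of $X$ is isogenous over $\Q$ to a product of absolutely simple abelian varieties, pairwise nonisogenous over $\C$. They correspond to the Galois orbits in the following basis of $H^0(X,\Omega^1)$ (cf. \cite[\S 2]{BH}, \cite[\S 2]{BG3}):
\begin{equation}\label{basis}
\sum_{e\mid N/M}e\,f(q^e)\,\frac{dq}{q}\,,\qquad M\mid N,\quad f\in\New_M^*\,.
\end{equation}
Hence every abelian subvariety of $\Jac(X)$ is defined over $\Q$ and is stable under all endomorphisms. We will use the classification of automorphisms in the following form.

\begin{lema}[Theorems 1 and 2 in \cite{BG3}]\label{aut}
If the quotient of $X$ by a nontrivial group of automorphisms has genus $\geq 2$, then the quotient map is one of the two double covers in Table 1.
\end{lema}

For each prime $p$, there is a symmetric correspondence $T_p$ on $X$, defined over $\Q$ and given on the upper half-plane by
$$
T_p(\tau)=(p\tau)+\sum_{i=0}^{p-1}\Big(\frac{\tau+i}{p}\Big)+
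\begin{cases}0&\text{if }p\nmid N,\\ \sum_{i=1}^{p-1}(\tau+i/p)&\text{if }p\mid N.\end{cases}
$$
For $p\nmid N$ it is the usual one. For $p\mid N$ it is $b_*a^*a_*b^*-2$, where $a$ and $b$ are the projections from $X_0(N)/B(N/p)$ to $X_0^*(N/p)$ and to $X$. If $\omega=\sum c_kq^k\,dq/q$, the $k$-th coefficient of $T_p\,\omega$ is $c_{pk}$ plus an integral combination of $c_k$ and $c_{k/p}$. The eigenvalue of $T_2$ on the form (\ref{basis}) is $a_2(f)+\eps$ if $M$ is odd, and $-2$ if $M$ is even.

From now on, $\pi\colon X\to Y$ has degree $d\geq2$ and $Y$ has genus $g\geq 2$. A nonconstant morphism from a curve of genus $2$ to a curve of genus $\geq2$ is an isomorphism. Therefore, it is enough to prove Theorem \ref{main} when \emph{there is no field strictly between $\C(Y)$ and $\C(X)$}, and we assume this.

The space $V=\pi^*H^0(Y,\Omega^1)$ is spanned by a Galois stable subset of (\ref{basis}). Hence $\pi$ is unramified at $\infty$. The field $\C(Y)$ is generated by the functions $x=\omega_2/\omega_1$ and $dx/\omega_1$, where $\omega_1,\omega_2$ run over a basis of $V$. So $Y$ and $\pi$ are defined over $\Q$ (cf. \cite[\S2]{BGGP}). We put $P=\pi(\infty)\in Y(\Q)$ and
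$$D(x)=\pi_*T_2(x)\qquad\text{for }x\in X\,.$$
This is an effective divisor of degree $3+\eps$ on $Y$.

\begin{lema}\label{fiber}
The map $\pi^*\colon\Jac(Y)\to\Jac(X)$ is injective. If $x_1,\dots,x_d$ form the generic fiber of $\pi$, the divisors $D(x_j)$ are linearly equivalent and pairwise distinct.
\end{lema}

\noindent{\bf Proof.} If $H_1(X,\Z)\to H_1(Y,\Z)$ is not onto, then $\pi$ factors through a nontrivial unramified abelian cover of $Y$, and so $\pi$ is such a cover. This contradicts Lemma \ref{aut}, because the covers in Table 1 are ramified. Hence $\pi^*$ is injective and $\ker\pi_*$ is connected. In particular, $\ker \pi_*$ is stable under $T_2$, which gives the linear equivalence.

The field generated over $\C(Y)$ by the point $D(x_1)$ of the symmetric power of $Y$ is either $\C(X)$ or $\C(Y)$. In the first case the $D(x_j)$ are distinct. In the second, $D(x)$ depends only on $\pi(x)$, for all $x\in X$. Since $D(\infty)=(3+\eps)P$, the set $\pi^{-1}(P)$ is then stable under $T_2$. It contains a noncuspidal point $\tau$, because $\pi$ is unramified at the only cusp. Thus it contains all the points $2^k\tau$, and these form an infinite set since they tend to $\infty$. This is a contradiction. \hfill $\Box$

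\vskip 0.2cm
Next, we reduce modulo $2$. Let $\cX$ be the quotient by $B(N)$ of the model of $X_0(N)$ over $\Z_{(2)}$ given in \cite{DR}. It is semistable \cite[Proposition 10.3.48]{Liu}. Its special fiber $\overline X$ is geometrically irreducible, with normalization $X_0^*(N_0)/\F_2$ (cf. \cite[\S5]{Ha}). So $\cX$ is stable. By \cite{LL}, $Y$ has a stable model $\cY$ and $\pi$ extends to $\cX\to\cY$. This morphism is finite and the special fiber $\overline Y$ is geometrically irreducible. The function fields $k_Y\subset k_X\subset\F_2((q))$ of $\overline Y$ and $\overline X$ satisfy $[k_X:k_Y]=d$. Let $\overline V\subset\F_2[[q]]\,dq$ be the reduction of $V\cap\Z_{(2)}[[q]]\,dq$. It has dimension $g$.

\begin{lema}\label{sep}
The extension $k_X/k_Y$ is separable, $\overline V$ is the space of global sections of the dualizing sheaf of $\overline Y$, and $k_Y$ contains a uniformizer of $\F_2((q))$.
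\end{lema}

\noindent{\bf Proof.} The operator $T_2-\eps$ acts on $\overline V$ as the Cartier operator $C$, which sends $\sum c_kq^k\,dq/q$ to $\sum c_{2k}q^k\,dq/q$. Suppose that $k_X/k_Y$ is inseparable. Then $k_Y\subset k_X^2$, and all ratios of nonzero elements of $\overline V$ are squares. Since $C(x^2\omega)=x\,C(\omega)$, the operator $C$ is either injective or zero on $\overline V$. If it were injective, the finite set of these ratios would be closed under square roots. This is impossible, since it contains a nonconstant function.

So $C=0$, and the eigenvalues of $T_2-\eps$ on $V$ are divisible by $2$. Hence all the newforms occurring in $V$ have odd level and even $a_2$. It follows that $\cY$ is smooth and that $\overline Y$ has $2$-rank zero. Put $\cA=\Pic^0(\cY)$ over $\Z_2$. The group scheme $\cA[2]$ and its schematic image $H$ in $\Pic^0(\cX)$ are finite, flat and connected. By Lemma \ref{fiber}, $\cA[2]\to H$ is an isomorphism on generic fibers. A morphism of connected finite flat commutative group schemes over $\Z_2$ with this property is an isomorphism (\cite[\S3.3]{Ray}, \cite[Lemma 4.1]{Con}). Taking Lie algebras, we find that $H^1(\overline Y,\cO)\to H^1(\overline X,\cO)$ is injective. On the other hand, $\overline X$ has only nodes, so a square root in $k_X$ of a locally regular function is regular. Thus $\overline X\to\overline Y$ factors through the Frobenius of $\overline Y$, which is nilpotent on $H^1(\overline Y,\cO)$. This contradiction proves separability.

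The sections of the dualizing sheaf now inject into $\overline V$, and the dimensions agree. Let $k$ be the least index such that $c_k\neq0$ for some $\omega\in\overline V$. If a prime $p$ divided $k$, then $T_p\,\omega$ would have a nonzero coefficient of index $k/p$. So $k=1$. The image of the smooth point $\infty$ of $\overline X$ is not a node, by the going-down theorem applied to the strictly henselian local rings. Hence $\overline X\to\overline Y$ is unramified at $\infty$. \hfill $\Box$

\vskip 0.2cm
Let $\cE$ be the $2$-adic completion of $\Z((q))$, and let $\phi$ be its Frobenius lift $q\mapsto q^2$. By $q$-expansion, $\Q(X_0(2N_0))\subset\cE[1/2]$. The induced valuation is that of the component through $\infty$ of $X_0(2N_0)/\F_2$, which maps isomorphically to $X_0(N_0)/\F_2$. So $\Q(X_0(2N_0))$ and $\Q(X_0(N_0))$ have the same closure. Its valuation ring $R_0$ is stable under $\phi$, and $\phi$ commutes with $B(N_0)$ on it. The valuation ring of the closure of $\Q(X)$ is $R_X=R_0^{B(N_0)}$; for $N$ even, this holds because $w_2$ exchanges the two components. Hence $\phi(R_X)\subset R_X$.

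Let $O_Y\subset\Q(Y)$ be the local ring of $\cY$ at the generic point of $\overline Y$, and let $R_Y$ be its completion. By Lemma \ref{sep}, $R_X/R_Y$ is unramified of degree $d$, and we can fix $t\in O_Y$ reducing to a uniformizer of $\F_2((q))$. Let $R$ be the Galois closure of $R_X/R_Y$ in the maximal unramified extension $\cE^{\rm nr}$ of $\cE$. We denote by $\kappa$ its residue field and by $G$ its Galois group over $R_Y$. For $f\in\kappa$ we write $f=f_0^2+tf_1^2$, so that $f'=df/dt=f_1^2$. We often use the same letter for an element of $R$ and its reduction.

A Frobenius lift extends uniquely to any unramified extension. So $\phi$ acts on $\cE^{\rm nr}$ and on $R$. Let $\sigma_1=1,\sigma_2,\dots,\sigma_d\in G$ induce the $d$ embeddings of $R_X$ over $R_Y$, and put $\phi_j=\sigma_j\phi\,\sigma_j^{-1}$. The group $G$ acts faithfully and transitively on the indices $j$. If two Frobenius lifts agree modulo $2^m$, their difference divided by $2^m$ is, modulo $2$, a derivation twisted by Frobenius. By induction, if $\phi_j(t)\equiv\phi_i(t)\pmod{2^m}$ with $m\geq1$, then
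\begin{equation}\label{taylor}
\phi_j(f)-\phi_i(f)\equiv\big(\phi_j(t)-\phi_i(t)\big)(f')^2\pmod{2^{m+1}}\quad\text{for all }f\in R\,.
\end{equation}

Let $y\in\cY(O_Y)$ be the tautological point. The $\sigma_j$ give the points $x_j$ of $X$ above $y$, and we put $D_j=D(x_j)$. Since $1,t$ is a basis of $R$ over $\phi_j(R)$, there are unique $a_j,b_j\in R$ such that
\begin{equation}\label{ab}
\phi_j(t)=t^2+2\,\phi_j(a_j)+2t\,\phi_j(b_j)\,.
\end{equation}
The points of $D_1$ are obtained from $y$ by replacing $q$ with $q^2$, with $\pm q^{1/2}$ and, if $\eps=1$, with $-q$. Therefore, all the $D_j$ have the same reduction
$$\overline D=Fy+2F^{-1}y+\eps\, y\,,$$
where $F$ is the Frobenius of $\overline Y$. Here $2F^{-1}y$ is a single closed point of $\overline Y_\kappa$. We denote by $T$ the function $t$ on the curve $\cY_R$, to distinguish it from the scalar $t\in R$. It is an \'etale coordinate at the points of $\overline D$. Making the above substitutions in (\ref{ab}), we see that the closure of $D_j$ has at these points the local equations
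\begin{equation}\label{local}
T-\phi_j(t)\,,\qquad T^2+2b_jT+2a_j-t\,,\qquad T+t+2\,\phi_j(b_j)\,,
\end{equation}
the last one being present only for $\eps=1$.

By Lemma \ref{fiber}, the $\phi_j(t)$ are distinct. For $i\neq j$, we define $m_{ij}\geq1$ and $\nu_{ij}\in\kappa^*$ by
$$\phi_j(t)-\phi_i(t)\equiv2^{m_{ij}}\nu_{ij}\pmod{2^{m_{ij}+1}}\,.$$

\begin{lema}\label{abel}
Put $m=m_{ij}$ and $\nu=\nu_{ij}$. There is a function with divisor $D_j-D_i$ which is congruent to $1+2^mu_{ij}$ modulo $2^{m+1}$, where $u_{ij}\in H^0(\overline Y_\kappa,\cO(\overline D))$ has the principal parts
\begin{equation}\label{parts}
\frac{\nu}{T-t^2}\,,\qquad\frac{\nu_1T+\nu_0}{T^2-t}\,,\qquad\frac{\eps\,\nu'}{T-t}\,.
\end{equation}
Moreover,
\begin{equation}\label{ode}
(\nu w)'=\nu^2w^4+\eps\,(\nu'w)^2\qquad\text{for all }w\,dt\in\overline V\,.
\end{equation}
\end{lema}

\noindent{\bf Proof.} From (\ref{taylor}) and (\ref{ab}) we get, modulo $2^m$,
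$$a_j-a_i\equiv2^{m-1}\nu_0\,,\qquad b_j-b_i\equiv2^{m-1}\nu_1\,,\qquad\phi_j(b_j)-\phi_i(b_i)\equiv2^{m-1}\nu_1^2\,.$$
In particular, the closures of $D_i$ and $D_j$ coincide modulo $2^m$. Take a function with divisor $D_j-D_i$, scaled to be a unit at the generic point of the special fiber. Modulo $2^m$ it is a global unit, hence a constant, which we may take to be $1$. Comparing the equations (\ref{local}) modulo $2^{m+1}$, we obtain (\ref{parts}).

We apply the residue theorem to the product of $u_{ij}$ with an element of $\overline V$. The residues at the two branches of a node cancel, and the points of $\overline D$ give
$$\nu w^2+(\nu_1w_0+\nu_0w_1)+\eps\,\nu'w=0\,.$$
The square of this relation is (\ref{ode}). \hfill $\Box$

\vskip 0.2cm
The solutions $\nu\in\kappa$ of (\ref{ode}) form an additive group $\cS$, which is stable under $G$.

\begin{lema}\label{count}
One has $|\cS|\leq4$. If $N$ is odd or $g\geq3$, then $|\cS|\leq2$.
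\end{lema}

\noindent{\bf Proof.} Let $w\,dt$ and $xw\,dt$ be independent elements of $\overline V$. Their two equations give
$$x'\nu=(x^4+x)\,w^3\nu^2+\eps\,(x^2+x)\,w\,(\nu')^2\,.$$
This settles the case $\eps=0$. For $\eps=1$, it reads
\begin{equation}\label{AB}
(\nu')^2=A\nu^2+B\nu\,,\qquad A=(x^2+x+1)w^2\,,\quad B=\frac{x'}{(x^2+x)w}\,.
\end{equation}
Then (\ref{ode}) becomes $\nu'w=(x^2+x)w^4\nu^2+(w'+Bw^2)\nu$. Squaring and using (\ref{AB}) again, we find a polynomial equation of degree exactly $4$ for $\nu$. If $g\geq3$, a third independent form $zw\,dt$ gives a second relation (\ref{AB}). The two values of $A$ differ by $(x+z)(x+z+1)w^2\neq0$, so $\nu$ satisfies an equation of degree $2$. \hfill $\Box$

\section{Odd case}

We state the main step in a form that will also serve for even levels.

\begin{prop}\label{pencil}
If $|\cS|\leq2$ and $h^0(D_1)=2$, then $d=2$.
\end{prop}

We keep these two hypotheses until the proposition is proved. All the $\nu_{ij}$ are equal to the unique nonzero element $\nu$ of $\cS$, which lies in $k_Y$. Since $Y$ has a rational point, the class of the $D_j$ is represented by a line bundle $\cL$ on $Y$ over the field $\Q(Y)$. We fix a rational trivialization of $\cL$ and regard its sections as functions on $Y\times Y$. The first factor carries the point $y$.

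Let $s,s^\flat$ be an $O_Y$-basis of the sections that are integral along $\overline Y\times\overline Y$. Their reductions are linearly independent over $\kappa$. By Lemma \ref{abel}, primitive sections defining the $D_j$ have proportional reductions. The line spanned by these reductions is stable under $G$, so we may assume that it is spanned by the reduction of $s$. Then $D_j$ is the divisor of zeros of $s-2z_js^\flat$, with $z_j\in R$, and $G$ permutes the $z_j$ as it permutes the indices. Put $u=s^\flat/s$. The function
\begin{equation}\label{U}
U_{ij}=\frac{1-2z_ju}{1-2z_iu}=1+\frac{2(z_i-z_j)\,u}{1-2z_iu}
\end{equation}
has divisor $D_j-D_i$. We compare it with Lemma \ref{abel}. The reduction $\overline u$ and the function $u_{ij}$ are nonconstant. Hence $2(z_i-z_j)=2^{m_{ij}}c_{ij}$ with $c_{ij}$ a unit, and $u_{ij}-c_{ij}\overline u\in\kappa$. By (\ref{parts}), the reduction of $c_{ij}$ lies in $k_Y$ and does not depend on $i,j$. After multiplying $s^\flat$ by a unit of $O_Y$, we can assume that $\overline u$ has the principal parts (\ref{parts}) and that
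\begin{equation}\label{beta}
z_j-z_i=2^{m_{ij}-1}(1+2\beta_{ij})\,,\qquad\beta_{ij}\in R\,.
\end{equation}
We are still free to add an element of $O_Y$ to $u$.

\begin{lema}\label{sym}
The function $u$ can be chosen so that $\overline u(y_1,y_2)=\overline u(y_2,y_1)$ on $\overline Y\times\overline Y$.
\end{lema}

\noindent{\bf Proof.} Let $\Lambda$ be the local ring of $\cY\times\cY$ at the generic point of its special fiber, and let $Q_1,Q_2\in\cY(\Lambda)$ be the two projections. We call a point of $\overline Y$, or of its normalization $\widetilde Y$, \emph{constant} if it is algebraic over $\F_2$. First, we claim that
$$\delta(y)=\overline u(y,Q_1)+\overline u(y,Q_2)$$
has no pole at any constant point of $\widetilde Y$.

Let $m$ be the least of the $m_{ij}$, and consider the polynomial
$$\prod_{i\neq j}\left(Z-\frac1{2^m}\Big(\frac{U_{ij}(Q_1)}{U_{ij}(Q_2)}-1\Big)\right).$$
Its coefficients, as functions of $y$, are rational functions on $\cY_\Lambda$. By (\ref{U}), they are integral along the special fiber, and the polynomial reduces to $Z^a(Z+\delta)^b$ with $b>0$. On the generic fiber, the ratio $U_{ij}(Q_1)/U_{ij}(Q_2)$ is finite as long as $D_i$ and $D_j$ avoid $Q_1$ and $Q_2$. So a coefficient can have a pole only at a point $\pi(x)$ with $Q_l\in D(x)$ for some $l$. Since $T_2$ is symmetric, this point lies in $D(\tilde x)$ for some $\tilde x$ above $Q_l$. Hence it reduces to $FQ_l$, $F^{-1}Q_l$ or $Q_l$, none of which is constant. As $\cY_\Lambda$ is normal, the coefficients are regular at all constant points of the special fiber. Thus $\delta$ is integral there, and the claim follows.

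Now put $\Xi(y_1,y_2)=\overline u(y_1,y_2)+\overline u(y_2,y_1)$, a function on $\widetilde Y\times\widetilde Y$. Apart from fibers of the two projections, its possible poles are the graph of $F$, its transpose and the diagonal. Write $t_l=t(y_l)$. Along the graph $y_2=Fy_1$, by (\ref{parts}), $\Xi$ differs by a regular function from
$$\frac{\nu(y_1)+\nu_1(y_2)\,t_1+\nu_0(y_2)}{t_2+t_1^2}\,.$$
On the graph, the numerator is $\nu+t\nu_1^2+\nu_0^2=0$. So $\Xi$ is regular along the graph and, by symmetry, along its transpose. Along the diagonal, $\Xi$ is the sum of
$$\eps\,\frac{\nu'(y_1)+\nu'(y_2)}{t_1+t_2}\,,$$
a regular function, and the transpose of this regular function. Since $\nu'$ is a square, $\Xi$ vanishes on the diagonal.

It follows that the function
$$y\mapsto\Xi(y,Q_1)+\Xi(y,Q_2)=\delta(y)+\overline u(Q_1,y)+\overline u(Q_2,y)$$
has no nonconstant pole. None of the three terms on the right has a constant pole. So this function does not depend on $y$, which means that $\Xi=c(y_1)+\tilde c(y_2)$ with $c,\tilde c\in k_Y$. Restriction to the diagonal gives $\tilde c=c$. Then $\overline u+c(y_1)$ is symmetric. \hfill $\Box$

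\vskip 0.2cm
\noindent{\bf Proof of Proposition \ref{pencil}.} Choose $u$ as in Lemma \ref{sym}. Put $v=1/u$ and $v^*(y_1,y_2)=v(y_2,y_1)$. On the smooth locus, the zero divisor of $s^\flat$ reduces to $\overline D+\operatorname{div}\overline u$. This contains neither $Fy$ nor $F^{-1}y$, because $\nu\neq0$. Hence both $v$ and $v^*$ belong to the local ring of $\cY\times\cY$ at the generic point of the graph of $F$. The elements $2,v$ are regular parameters of this ring, and its completion is $R_Y[[v]]$. By Lemma \ref{sym},
$$v^*=v+2(\alpha_0+\alpha_1v+\alpha_2v^2+\cdots)\,,\qquad\alpha_k\in R_Y\,.$$

We have $v(\pi(\tau),\pi(2\tau))=v(\pi(\tau),\pi(\tau/2))=2z_1(\tau)$. Replacing $\tau$ with $2\tau$ in the second equality and applying $\sigma_j$, we see that $v$ and $v^*$ take the values $2z_j$ and $2\phi_j(z_j)$ at the point $(y,\phi_jy)$. Thus,
\begin{equation}\label{fixed}
\phi_j(z_j)=z_j+\alpha_0+2\alpha_1z_j+4\alpha_2z_j^2+\cdots\,.
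\end{equation}
In $\kappa$ this gives $z_j^2+z_j=\alpha_0$, so $z_j'=\alpha_0'$ for all $j$.

Let $i\neq j$ and $m=m_{ij}$. We subtract the equations (\ref{fixed}) for $i$ and $j$. By (\ref{taylor}) and (\ref{beta}), the two sides are, modulo $2^{m+1}$,
$$
\begin{array}{rcl}
\phi_i(z_j-z_i)+(\phi_j-\phi_i)(z_j)&\equiv&2^{m-1}(1+2\beta_{ij}^2)+2^m\nu\,(\alpha_0')^2\,,\\[4pt]
(z_j-z_i)(1+2\alpha_1)&\equiv&2^{m-1}(1+2\beta_{ij})+2^m\alpha_1\,.
\end{array}
$$
Therefore, the reductions of all the $\beta_{ij}$ are roots of one polynomial
$$Z^2+Z+\alpha_1+\nu\,(\alpha_0')^2\in k_Y[Z]\,.$$
Let $G_0\subset G$ be the subgroup fixing its two roots. It has index at most $2$. By (\ref{beta}), $\beta_{ji}=\beta_{ij}+1$ in $\kappa$, so no element of $G_0$ exchanges two indices. Hence $G_0$ has no element of order $2$.

Finally, suppose that $\sigma\in G$ has odd prime order. Take a nontrivial orbit of $\sigma$, and let $m$ be the least of the $m_{ij}$ on it. Since all the $\nu_{ij}$ are equal, the elements $\phi_j(t)$ for $j$ in this orbit fall into exactly two classes modulo $2^{m+1}$. An element of odd order cannot permute two classes transitively. So $G$ is a $2$-group, $G_0$ is trivial, and $d\leq|G|\leq2$. \hfill $\Box$

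\vskip 0.2cm
This gives Theorem \ref{main} for odd levels.

\begin{cor}
If $N$ is odd, then $N=645$ and $\pi$ is the double cover in Table 1.
\end{cor}

\noindent{\bf Proof.} A divisor of degree $3$ on a curve of genus $\geq2$ has $h^0\leq2$, and $h^0(D_1)\geq2$ by Lemma \ref{fiber}. By Lemma \ref{count} and Proposition \ref{pencil}, $d=2$. We conclude by Lemma \ref{aut}. \hfill $\Box$

\section{Even case}

In this section $N=2N_0$, and the divisors $D_j$ have degree $4$. First, we determine the genus of $Y$.

\begin{prop}\label{genus}
The curve $Y$ has genus $2$.
\end{prop}

\noindent{\bf Proof.} Suppose that $g\geq3$ and $h^0(D_1)\geq3$. By Clifford's theorem, $h^0(D_1)=3$ and the class of $D_1$ is the canonical class or twice a hyperelliptic class. So all the divisors $D(x)$ belong to a fixed net. In the local parameter $q$ at $P$, this net is spanned by three power series $h_0,h_1,h_2$ with distinct orders of vanishing. The divisor attached to the point $q=\lambda^2$ contains the points with parameters $\lambda^4$, $-\lambda^2$ and $\lambda$. Hence the determinant of the values of the $h_i$ at these three points vanishes identically in $\lambda$. But exactly one of its six terms has the lowest order in $\lambda$, which is a contradiction.

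Thus, if $g\geq3$, then $h^0(D_1)=2$. By Lemma \ref{count} and Proposition \ref{pencil}, $d=2$, and this contradicts Lemma \ref{aut}. \hfill $\Box$

\vskip 0.2cm
Next, we bound the degree.

\begin{prop}\label{degree}
One has $m_{ij}\leq4$ for all $i\neq j$, and $d\leq256$.
\end{prop}

\noindent{\bf Proof.} Since $|\cS|\leq4$, the elements $\phi_j(t)$ lying in one class modulo $2^m$ fall into at most four classes modulo $2^{m+1}$. So the second assertion follows from the first.

Suppose that the greatest value $m$ of the $m_{ij}$ is at least $5$. By transitivity, $m_{1l}=m$ for some $l$, and there are at most three such $l$. They are permuted by $\Gal(\cE^{\rm nr}/\cE)$. Hence, for such an $l$, the field $\sigma_l(k_X)$ generates an extension of degree at most $3$ of $\F_2((q))$.

Extend $\sigma_l|_{R_X}$ to an embedding $\sigma\colon R_0\to\cE^{\rm nr}$. The maps $\phi\sigma$ and $\sigma\phi$ agree modulo $32$ on $t$ and so, as in (\ref{taylor}), on $R_0$. Let $L$ be the residue field of the extension of $\cE$ generated by $\sigma(R_0)$. Since $\F_2((t))=\F_2((q))$, the field $L$ is the completion of the function field of $X_0(N_0)/\F_2$ at a closed point $\xi$. This point is not a cusp. Otherwise $\sigma_l$ would induce the place $\infty$ of $k_X$ and fix its uniformizer $t$, which would force $l=1$.

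Let $j$ be the modular invariant, and put $J=1/j$ and $h=\Delta(2\tau)/\Delta(\tau)$. The classical formulas $J=h/(1+256h)^3$ and $\phi(J)=h^2/(1+16h)^3$ show that $I=\sigma(J)$ satisfies
$$\phi(I)\equiv I^2(1+16\,I)\pmod{32}\,.$$
The derivation $\theta=q\,d/dq$ extends to $\cE^{\rm nr}$ and satisfies $\theta\phi=2\phi\theta$. The element $\rho=\theta I/I$ is a unit, because modulo $2$ we have $\theta t\neq0$ and $t$ is separable over $\F_2(I)$. Taking logarithmic derivatives, we get
$$\phi(\rho)\equiv\rho\,(1+8I)\pmod{16}\,.$$
The fixed ring of $\phi$ in $\cE^{\rm nr}/8$ is $\Z/8$. Hence there are an odd integer $a$ and $\lambda\in L$ such that
\begin{equation}\label{AS}
\rho\equiv a(1+8\lambda)\pmod{16}\,,\qquad\lambda^2+\lambda=I\ \text{ in }L\,.
\end{equation}

Assume that $\xi$ is supersingular. The elliptic curve $y^2+zxy+y=x^3$ over $\overline\F_2[[z]]$ has good supersingular reduction, so its $N_0$-torsion is rational, and its invariant is $z^{12}/(z^3+1)$. It yields an embedding of $L$ into $\overline\F_2((z))$ sending $I$ to $z^{-12}+z^{-9}$. Modulo elements of the form $\lambda^2+\lambda$, this is $z^{-9}+z^{-3}$, whose pole has odd order. This contradicts (\ref{AS}).

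Assume that $\xi$ is ordinary, and let $E$ be the elliptic curve underlying a geometric point over it. If $w_r\neq1$ fixes this point, then $E$ has an endomorphism with square $\pm r$, because $\Aut(E)=\{\pm1\}$. So the endomorphism algebra of $E$ is $\Q(\sqrt{-r})$, and this determines $r$. Thus the inertia group of $\xi$ in $B(N_0)$ has order at most $2$, and the ramification index $e$ of $L/\F_2((q))$ is at most $6$.

Let $\F$ be the residue field of $L$, and let $I_0$ be the norm of $I$ down to the unramified extension of $\cE$ with residue field $\F((q))$. Then $\theta I_0/I_0$ is the trace of $\rho$, which is congruent to $ae$ modulo $8$. On the other hand, the constant term of $\theta I_0/I_0$ is the order in $q$ of the reduction of $I_0$. This order is zero, since $I$ is a unit at $\xi$. So $8\mid e$, which is a contradiction. \hfill $\Box$

\vskip 0.2cm
Finally, we bound the level.

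\begin{prop}\label{level}
One has $\psi(N)/2^n\leq108\,d$ and $N<1.3\cdot10^6$.
\end{prop}

\noindent{\bf Proof.} The curve $X_0(N_0)/\overline\F_2$ has at least $\psi(N_0)/12$ supersingular points (cf. \cite{Ogg}, \cite[Lemma 3.20]{BGGP}). So $X_0^*(N_0)/\overline\F_2$ has at least $\psi(N_0)/(12\cdot2^{n-1})$. The involution $w_2$ acts as Frobenius on the supersingular points of $X_0(N)/\F_2$ (cf. \cite{DR}), so their images in $\overline X$ are rational over $\F_2$. As $\overline Y$ is irreducible of arithmetic genus $2$, its canonical map is a morphism $\overline Y\to\PP^1$ of degree $2$. The composite $X_0^*(N_0)/\F_2\to\PP^1$ has degree $2d$ and sends all supersingular points to $\PP^1(\F_2)$. Therefore,
$$\prod_{p\mid N_0}\frac{p+1}{2}=\frac{\psi(N_0)}{2^{n-1}}\leq72\,d\leq18432\,.$$
This gives the first inequality, and shows that $N_0$ has at most six prime factors. If it has at most five, then $N_0<32\cdot18432=589824$. If it has six, then $105\mid N_0$, since otherwise the product is at least $2\cdot3\cdot6\cdot7\cdot9\cdot10=22680$. In this case $N_0<64\cdot18432\cdot\frac34\cdot\frac56\cdot\frac78=645120$. \hfill $\Box$

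\vskip 0.2cm
Propositions \ref{genus}, \ref{degree} and \ref{level}, together with Lemma \ref{aut}, give Theorem \ref{main} for even levels.

\begin{cor}
If $N$ is even, then $Y$ has genus $2$. Either $N=366$ and $\pi$ is the double cover in Table 1, or $3\leq d\leq256$ and $N<1.3\cdot10^6$.
\end{cor}

\begin{rem}\label{open}
For $N$ even and $g=2$, the divisors $D_j$ move in a net, and Proposition \ref{pencil} does not apply. We have not examined the finitely many pairs $(N,d)$ with $d\geq3$ allowed by Propositions \ref{degree} and \ref{level}.
\end{rem}

\section{Generators of the function field}

It remains to prove Corollary \ref{gen}. Put $z=dx_2/\omega_1$, and let $Y$ be the smooth projective curve with function field $\C(x_2,\dots,x_r,z)$. The differentials $x_i\,dx_2/z$ on $Y$, for $1\leq i\leq r$, pull back to the $\omega_i$. Hence they are regular, and the genus of $Y$ is at least $r$. Under the hypotheses of the corollary, Theorem \ref{main} shows that $X_0^*(N)\to Y$ has degree one.

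\end{document}
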